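\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\calC}{\mathcal C}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\title{Rational distances from given points in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
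In this paper we consider the points of $\R^n$ whose distances from $r$ given points are all rational. For $n=2$ and $r=3$, Corvaja, Turchet and Zannier determined when such points are dense. We prove that their criterion holds for the vertices of a simplex in every dimension $n\ge2$, and with $\Q$ replaced by an arbitrary subfield of $\R$. We then go past simplices: over $\Q$, the criterion holds for any $r$ points in general position provided $n+1\le r\le(6n-123)/5$, and in this range we also prove weak approximation. The number of points that may be added to a simplex thus grows linearly with the dimension, which is the fastest growth compatible with the Bombieri--Lang conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Let finitely many points be given in $\R^n$, $n\ge2$. We suppose that there are at least $n+1$ of them and that they are in \emph{general position}, meaning that no $n+1$ lie on a hyperplane. For a subfield $K$ of $\R$, let $\calR_K$ be the set of points of $\R^n$ whose distances from the given points all belong to $K$. We ask when $\calR_K$ is dense in the real topology.

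For a triangle in the plane and $K=\Q$, density was proved by Almering \cite{Alm} when the sides are rational, and by Berry \cite{Berry} when one side and the squares of the other two are rational. Corvaja, Turchet and Zannier \cite{CTZ} then found a necessary and sufficient condition, by studying an elliptic fibration on the associated $K3$ surface. In dimension three, Bremner and Ulas \cite{BU} showed that the variety attached to a tetrahedron with vertices in $\Q^3$ is unirational over $\Q$, so that $\calR_\Q$ is Zariski-dense.

\smallskip

Our first result settles the question for all simplices and all $K$. The case $n=2$, $K=\Q$ is the main theorem of \cite{CTZ}.

\begin{thm}\label{T.simplex}
Let $n\ge2$, let $P_0,\ldots,P_n\in\R^n$ be affinely independent, and let $K$ be a subfield of $\R$. The following are equivalent:
\begin{itemize}
\item[(i)] $\calR_K$ is dense in $\R^n$;
\item[(ii)] the quadratic form
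\begin{equation}\label{E.form}
(x_1,\ldots,x_n)\mapsto\|x_1\overrightarrow{P_0P_1}+\cdots+x_n\overrightarrow{P_0P_n}\|^2
\end{equation}
has coefficients in $K$ and represents $1$ over $K$;
\item[(iii)] all the squared distances $\|P_i-P_j\|^2$ lie in $K$, and $\calR_K$ is not empty.
\end{itemize}
\end{thm}

\noindent{\tt Examples}. Take $K=\Q$. Every simplex with vertices in $\Q^n$ satisfies (ii). If $n\ge4$, every positive definite rational form in $n$ variables represents $1$, by the Hasse--Minkowski theorem, so (ii) only asks that the squared edges be rational. For $n=3$ this is not enough. If the edges at $P_0$ are mutually perpendicular and of length $\sqrt7$, then $\calR_\Q$ is empty, because $7$ is not a sum of three rational squares.

\medskip

In the plane, adding a fourth point leads to a surface of general type \cite{CTZ}. Our second result shows that in high dimension many points can be added without destroying density.

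\begin{thm}\label{T.many}
Let $P_1,\ldots,P_r\in\R^n$ be in general position, where
\begin{equation}\label{E.range}
n+1\le r\le\frac{6n-123}{5}.
\end{equation}
The following are equivalent:
\begin{itemize}
\item[(i)] $\calR_\Q$ is dense in $\R^n$;
\item[(ii)] all the squared distances $\|P_i-P_j\|^2$ are rational.
\end{itemize}
\end{thm}

Assume (ii) and place the origin at one of the $P_i$. The given points then span a $\Q$-vector space $\Lambda$ of dimension $n$, on which $\|\cdot\|^2$ is a rational quadratic form, and $\calR_\Q\subset\Lambda$ (see Section \ref{S.squared}). So it makes sense to approximate $p$-adically as well.

\smallskip

{\bf Addendum to Theorem \ref{T.many}}. Assume \eqref{E.range} and (ii). Let $Q_\infty\in\R^n$, and for $p$ in a finite set $\Sigma$ of primes let $Q_p\in\Lambda\otimes\Q_p$ be such that all the $\|Q_p-P_i\|^2$ are non-zero squares in $\Q_p$. Then there are points of $\calR_\Q$ arbitrarily close to $Q_\infty$ and to all the $Q_p$ simultaneously.

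\medskip

Let us say how far \eqref{E.range} is from the best conceivable range. Desai \cite[Theorem 1.4]{Desai} computed the canonical class of the variety attached to $r$ sufficiently general points of $\R^n$: it is a positive multiple of $r+1-2n$ times an ample class, and the variety is of general type for $r\ge2n$. The Bombieri--Lang conjecture then excludes density for $r\ge2n$. (A proof of that conjecture has recently been announced, see \cite[\S2]{Desai}; nothing below depends on it.) One may therefore hope that the criterion of Theorem \ref{T.simplex} holds for all $r\le2n-1$, that is, with up to $n-2$ points added to a simplex. We obtain $n/5-O(1)$ added points, and we do not prove the full range. The first case left open is that of five points in $\R^3$.

\smallskip

The two theorems are proved by different methods.

\begin{enumerate}
\item For Theorem \ref{T.simplex} (Sections \ref{S.squared} and \ref{S.simplex}) we attach to each vertex a family of curves of genus one carrying a translation. The translation has infinite order because it acts hyperbolically at a singular point lying over that vertex. This argument makes no distinction of cases, whereas the one in \cite{CTZ} treats two shapes of triangles separately. The use of several elliptic fibrations to obtain real density is an idea of Swinnerton-Dyer \cite{SD}.

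\item For Theorem \ref{T.many} (Sections \ref{S.many}--\ref{S.count}) we apply the circle method to a system of $k=r-n-1$ diagonal quadrics and one non-diagonal quartic. The general theorems of Birch \cite{Birch} and of Browning and Heath-Brown \cite{BHB} ask for a number of variables quadratic in the number of equations. They give better constants when $k$ is very small, but are confined to $k=O(\sqrt n)$. We need only $6k+129$ variables. The main point is to estimate an exponential sum in the quartic \emph{over the solutions of the quadrics}, with no loss depending on $k$. We distinguish two cases according to a variant of the off-diagonal rank, a notion used for a single quadratic form by Keil \cite{Keil} and Zhao \cite{Zhao}.
\end{enumerate}

\section{Squared distances from $n+1$ points}\label{S.squared}

{\tt Notation}. In this section and the next, $P_0,\ldots,P_n$ are affinely independent and $P_0$ is the origin. The scalar product $x\cdot x'$ and the form $\|x\|^2=x\cdot x$ are extended bilinearly to $\C^n$. We put $\Gamma=(P_i\cdot P_j)_{1\le i,j\le n}$ and $\Lambda=KP_1+\cdots+KP_n$. The squared distances between the $P_i$ lie in $K$ if and only if $\Gamma$ has entries in $K$.

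For $y=(y_0,\ldots,y_n)$, define a point $x(y)$ and a number $\Phi(y)$ by
\begin{equation}\label{E.xy}
2\,x(y)\cdot P_j=\|P_j\|^2+y_0-y_j\quad(1\le j\le n),\qquad\Phi(y)=\|x(y)\|^2-y_0.
\end{equation}
Equivalently, $\|x(y)-P_i\|^2-y_i=\Phi(y)$ for $i=0,\ldots,n$, so the definition does not depend on the numbering of the vertices. Thus $\Phi(y)=0$ if and only if $y$ is the vector of squared distances of some point from the $P_i$, and that point is then $x(y)$. Note that
\begin{equation}\label{E.shift}
\Phi(y_0+c,\ldots,y_n+c)=\Phi(y)-c.
\end{equation}
In particular the quadratic polynomial $\Phi$ is irreducible.

\begin{lem}\label{L.necessary}
If $\calR_K$ is Zariski-dense, then $\Gamma$ has entries in $K$.
\end{lem}

\begin{proof}
The vectors of squared distances of the points of $\calR_K$ lie in $K^{n+1}$ and are Zariski-dense in the quadric $\Phi=0$. So the real polynomials of degree at most $2$ vanishing on them are the multiples of $\Phi$, and they are also the solutions of a linear system over $K$. Hence $\lambda\Phi\in K[y]$ for some $\lambda\ne0$, and $\lambda\in K$ by \eqref{E.shift}. Finally, the quadratic part of $\Phi(0,y_1,\ldots,y_n)$ has matrix $\frac14\Gamma^{-1}$.
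\end{proof}

This proves (i)$\Rightarrow$(iii) in Theorem \ref{T.simplex}. Suppose now that $\Gamma$ has entries in $K$. By \eqref{E.xy}, any point whose squared distances from the $P_i$ are in $K$ belongs to $\Lambda$. If $Q\in\calR_K$ and $P_i\neq Q$, then $(Q-P_i)/\|Q-P_i\|$ is a unit vector in $\Lambda$. This proves (iii)$\Rightarrow$(ii).

\medskip

{\tt The hypersurface $\calS$}. Put $f(z)=\Phi(z_0^2,\ldots,z_n^2)$ and let $\calS\subset\A^{n+1}$ be defined by $f=0$. The map $z\mapsto x(z_0^2,\ldots,z_n^2)$ from $\calS(\R)$ to $\R^n$ is a topological covering over the complement of the vertices, the sheets corresponding to the signs in $z_i=\pm\|x-P_i\|$. The inverse image of $\calR_K$ is $\calS(K)$.

If $\beta_0,\ldots,\beta_n$ are the barycentric coordinates of $x(y)$, differentiating \eqref{E.xy} gives $d\Phi=-\sum\beta_i\,dy_i$. Therefore
\begin{equation}\label{E.gradient}
\partial f/\partial z_i=-2\beta_iz_i.
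\end{equation}

\begin{lem}\label{L.singular}
The gradient of $f$ vanishes at only finitely many points of $\calS(\C)$. In particular $\calS$ is reduced.
\end{lem}

\begin{proof}
At such a point, let $I$ be the non-empty set of indices with $\beta_i\ne0$. Then $x$ lies in the complex affine span of the $P_i$, $i\in I$, and $\|x-P_i\|^2=z_i^2=0$ for $i\in I$. The differences of these equations form a real linear system with a unique solution in that span, namely the circumcentre of the face. So $x$ is real, hence a vertex, and $z$ is determined by $x$ up to signs.
\end{proof}

\section{Rational distances from $n+1$ points}\label{S.simplex}

We now assume condition (ii) of Theorem \ref{T.simplex} and prove (i). The hypersurface $\calS$ is defined over $K$. We denote by $Y$ the closure of $\calS(K)$ in $\calS(\R)$.

\subsection{A family of curves of genus one}
We use linear coordinates $\sigma,\tau$ and $\kappa=(\kappa_2,\ldots,\kappa_n)$ on $\A^{n+1}$, given by
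\[
z_0=\sigma-\tau,\qquad z_j=\sigma+\tau+\kappa_j\quad(1\le j\le n),\qquad\text{where }\kappa_1=0.
\]
Since $z_0^2-z_j^2=-4\sigma\tau-2\kappa_j(\sigma+\tau)-\kappa_j^2$, we obtain from \eqref{E.xy}
\begin{equation}\label{E.biquadratic}
f=\|a+(\sigma+\tau)b+\sigma\tau c\|^2-(\sigma-\tau)^2,
\end{equation}
where the vectors $a=a(\kappa)$, $b=b(\kappa)$ and $c\neq0$ are determined by
\[
2a\cdot P_j=\|P_j\|^2-\kappa_j^2,\qquad b\cdot P_j=-\kappa_j,\qquad c\cdot P_j=-2\qquad(1\le j\le n).
\]
For each $\kappa$, the vanishing of \eqref{E.biquadratic} defines a curve $\calC_\kappa$ of bidegree $(2,2)$ in $\PP_1\times\PP_1$. It does not pass through $(\infty,\infty)$, and its points with $\sigma=\infty$ are given by
\begin{equation}\label{E.infinity}
\|b(\kappa)+\tau c\|^2=1.
\end{equation}
For $\kappa=0$ this equation has two distinct real roots. Hence for general $\kappa$ the curve meets the line $\sigma=\infty$ transversally, and by symmetry also the line $\tau=\infty$. Its affine part is smooth for general $\kappa$, by Lemma \ref{L.singular} and generic smoothness (here we use $n\ge2$).

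So the $\kappa$ for which $\calC_\kappa$ is smooth form a non-empty Zariski-open set $\calU\subset\A^{n-1}$, and we get a smooth projective family $\calC\to\calU$ of curves of genus one, defined over $K$. Its affine part is the portion of $\calS$ lying over $\calU$. This portion is Zariski-dense in $\calS$, since all the fibres of $\calS\to\A^{n-1}$ are curves.

Let $\iota_+$ be the involution of $\calC$ exchanging the two points with the same $(\kappa,\tau)$, and $\iota_-$ the one exchanging the two points with the same $(\kappa,\sigma)$. Both are defined over $K$. On each fibre they have quotient $\PP_1$, so $T=\iota_+\iota_-$ acts on each fibre as a translation. (Such a $T$ is known as a QRT map, see \cite{Dui}.)

\subsection{The translation has infinite order}

\begin{prop}\label{P.order}
No power $T^N$, $N\ge1$, is the identity of $\calC$.
\end{prop}

\begin{proof}
In the coordinates $z$, the directions of the $\sigma$-axis and of the $\tau$-axis are $v_+$ and $v_-$, where $v_\pm=(\pm1,1,\ldots,1)$. Let $\partial_\pm$ be the derivative along $v_\pm$. As $f$ is quadratic in these directions, $\iota_\pm$ is induced by the rational map
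\[
z\mapsto z-\frac{2\,\partial_\pm f(z)}{\partial_\pm^2f(z)}\,v_\pm
\]
of $\A^{n+1}$, which we denote by the same symbol.

Consider the point $z^*=(0,\|P_1\|,\ldots,\|P_n\|)$ of $\calS(\R)$, which lies over $P_0$. By \eqref{E.xy},
\[
f(z^*+\xi)=h(\xi)+O(|\xi|^3),\qquad h(\xi)=\|\ell(\xi)\|^2-\xi_0^2,
\]
where the linear map $\ell$ is defined by $\ell(\xi)\cdot P_j=-\|P_j\|\xi_j$ for $1\le j\le n$. We have $\ell(v_+)=\ell(v_-)=u$, say, and $u$ has scalar product $-1$ with each of the distinct unit vectors $P_1/\|P_1\|$ and $P_2/\|P_2\|$. This forces $\|u\|>1$. Writing $h(\cdot,\cdot)$ for the bilinear form of $h$, we find
\[
h(v_+)=h(v_-)=\|u\|^2-1>0,\qquad h(v_+,v_-)=\|u\|^2+1.
\]
It follows that $\iota_\pm$ is regular at $z^*$, fixes $z^*$, and has as differential there the reflection $\xi\mapsto\xi-2h(\xi,v_\pm)v_\pm/h(v_\pm)$. On the plane spanned by $v_+,v_-$, the product of the two reflections has trace
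\[
4\left(\frac{\|u\|^2+1}{\|u\|^2-1}\right)^2-2>2.
\]
So the differential of $\iota_+\iota_-$ at $z^*$ has infinite order.

If $T^N$ were the identity, the coordinates of $(\iota_+\iota_-)^N(z)-z$ would vanish on $\calS$, and so be multiples of $f$ in the local ring of $\A^{n+1}$ at $z^*$. Since $f$ vanishes to order two at $z^*$, the differential of $(\iota_+\iota_-)^N$ there would be the identity, a contradiction.
\end{proof}

Let $\calU^*$ be the set of $\kappa\in\calU(\R)$ such that $T$ has infinite order on $\calC_\kappa$. By the proposition, its complement in $\R^{n-1}$ is a countable union of proper algebraic subsets, so $\calU^*$ is dense in $\R^{n-1}$. For $\kappa\in\calU^*$, the set $\calC_\kappa(\R)$ consists of at most two circles, on each of which $T^2$ is a rotation of infinite order. The closure $Y'$ of $\calC(K)$ in $\calC(\R)$ is stable under $T$. Therefore:
\begin{equation}\label{E.saturated}
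\text{\emph{for $\kappa\in\calU^*$, a connected subset of $\calC_\kappa(\R)$ which meets $Y'$ is contained in $Y'$.}}
\end{equation}
The sets $Y$ and $Y'$ agree on the open set common to $\calS(\R)$ and $\calC(\R)$.

\subsection{Density in the real topology}

\begin{lem}\label{L.open}
The closure of $\calR_K$ has non-empty interior.
\end{lem}

\begin{proof}
The map $(\kappa,\tau)\mapsto b(\kappa)+\tau c$ is a $K$-linear isomorphism from $K^n$ to $\Lambda$. Since $\Lambda$ contains a unit vector, \eqref{E.infinity} is an ellipsoid in $\R^n$ with a $K$-rational point. By projection from this point, its $K$-rational points are dense in it. Hence $Y'$ contains every real point of $\calC$ with $\sigma=\infty$.

Choose such a point at which $\tau$ is a simple root of \eqref{E.infinity}; any $\kappa\in\calU(\R)$ near $0$ provides one. Around it, $(\kappa,1/\sigma)$ are local coordinates on $\calC(\R)$. In a small coordinate box, each segment on which $\kappa$ is constant meets $Y'$. By \eqref{E.saturated} a dense set of these segments lies in $Y'$, and so does the whole box. Thus $Y$ contains a non-empty open set of smooth points of $\calS(\R)$, and the lemma follows.
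\end{proof}

{\bf End of the proof of Theorem \ref{T.simplex}}. Let $\Omega$ be the interior of the closure of $\calR_K$. It is non-empty, and $\R^n\setminus\{P_0,\ldots,P_n\}$ is connected. So it suffices to prove that a point $Q\in\overline\Omega$ which is not a vertex belongs to $\Omega$.

The barycentric coordinates $\beta_i$ of $Q$ are not all zero, so we can choose the signs of $z_i=\pm\|Q-P_i\|$ in such a way that $\sum\beta_iz_i\ne0$. By \eqref{E.gradient}, $\partial_+f(z)\ne0$. Hence the functions $t_j=z_j-z_0$, $1\le j\le n$, are local coordinates on $\calS(\R)$ at $z$. Let $\mathfrak B$ be a small open box around $z$ in these coordinates, mapping homeomorphically onto a neighbourhood of $Q$. As $Q\in\overline\Omega$, the set $Y$ contains a non-empty open box $\mathfrak B_0\subset\mathfrak B$.

On a segment of $\mathfrak B$ parallel to the $t_i$-axis, all the differences $z_j-z_l$ with $j,l\ne i$ are constant. Such a segment is thus an arc in a fibre of the family constructed with $P_i$ in the role of $P_0$, and the $t_j$ with $j\ne i$ are coordinates on the base of that family. By \eqref{E.saturated} for this family, and because $Y$ is closed, any open box contained in $Y\cap\mathfrak B$ remains in $Y$ when it is stretched to the full width of $\mathfrak B$ in the direction $t_i$. Stretching $\mathfrak B_0$ successively for $i=1,\ldots,n$, we get $\mathfrak B\subset Y$. Hence $Q\in\Omega$.\qed

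\section{Distances from more points: the equations}\label{S.many}

We turn to Theorem \ref{T.many}, with fresh notation. Any two of the points $P_1,\ldots,P_r$ are vertices of a simplex formed by $n+1$ of them, so (i)$\Rightarrow$(ii) follows from Lemma \ref{L.necessary}. From now on we assume (ii) and prove the Addendum, which contains (i). By Section \ref{S.squared}, all the $P_i$ lie in the space $\Lambda\cong\Q^n$ attached to any such simplex with a vertex at the origin. We put
\[
m=r+1,\qquad k=r-n-1\ge0.
\]
The upper bound in \eqref{E.range} is then equivalent to
\begin{equation}\label{E.range2}
r\ge6k+129.
\end{equation}
Vectors of $\Q^m$ are indexed by $0,\ldots,r$, and $z^2$ means $(z_0^2,\ldots,z_r^2)$.

As in \cite[\S4]{Desai}, we use the classical model of Euclidean space on a quadric. Let $V\subset\Q^m$ be the image of the injective linear map
\[
\Q\times\Lambda\times\Q\ni(t,x,s)\mapsto y,\qquad y_0=t,\quad y_i=s-2x\cdot P_i+t\|P_i\|^2\quad(1\le i\le r).
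\]
It has codimension $k$. Write $V=\ker A$, where $A$ is an integral $k\times m$ matrix with columns $A_0,\ldots,A_r$. The quadratic form $\|x\|^2-st$ on $V$ is non-degenerate. Extending it to $\Q^m$ and multiplying by a positive integer, we obtain a symmetric bilinear form $F$ with integer coefficients. Our system is
\begin{equation}\label{E.system}
Az^2=0,\qquad f(z):=F(z^2,z^2)=0.
\end{equation}
If $z$ is a solution with $z_0\ne0$, and $z^2$ is the image of $(t,x,s)$, then the point $Q=x/t$ satisfies $\|Q-P_i\|^2=(z_i/z_0)^2$ for all $i$. Conversely, a point whose squared distances are squares gives a solution. This holds over every field containing $\Q$.

At a solution with no zero coordinate, the map
\[
\pi:z\mapsto(f(z),Az^2)
\]
is a submersion. Indeed $z\mapsto z^2$ is \'etale there, $A$ has rank $k$, and $F$ is non-degenerate on $\ker A$.

For $I\subset\{1,\ldots,r\}$, let $V_I$ be the space of vectors of $V$ supported on $I$.

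\begin{lem}\label{L.position}
Any $k$ of the columns $A_1,\ldots,A_r$ are linearly independent, so $\dim V_I=\max(|I|-k,0)$. If $I\ne\{1,\ldots,r\}$, then $F$ is positive definite on $V_I$.
\end{lem}

\begin{proof}
For $y\in V_I$ we have $t=0$, and the $y_i$ are the values at the $P_i$ of the affine function $P\mapsto s-2x\cdot P$. If $|I|=k$, this function vanishes at $n+1$ of the points, so it is zero. Moreover $F(y,y)$ is a positive multiple of $\|x\|^2$, so it vanishes only if $y_1=\cdots=y_r$.
\end{proof}

{\tt Local solutions and weights}. Let $Q_\infty$ and the $Q_p$ be as in the Addendum; we may suppose that $Q_\infty$ is none of the $P_i$. After scaling, they give solutions $z^{(\infty)}\in(0,1)^m$ and $z^{(p)}\in\Z_p^m$ of \eqref{E.system} with no zero coordinate. Such solutions $z^{(p)}$ exist also for $p\notin\Sigma$. Indeed $n\geq 4$, so $\Lambda$ contains a unit vector $u$, and
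\[
\|p^{-j}u-P_i\|^2=p^{-2j}\left(1-2p^j\,u\cdot P_i+p^{2j}\|P_i\|^2\right)
\]
is a non-zero square in $\Q_p$ for large $j$.

Let $M$ be a product of large powers of the primes in $\Sigma$, and let $\zeta\in\Z^m$ satisfy $\zeta\equiv z^{(p)}\pmod{M\Z_p}$ for $p\in\Sigma$. Let $\omega(z)=\prod\omega_i(z_i)$, where the $\omega_i:\R\to[0,1]$ are smooth and $\omega(z^{(\infty)})>0$. We take the support of $\omega$ inside $(0,1)^m$ and so small that $\pi$ is a submersion on it. For a large parameter $B$ and $z\in\Z^m$, put
\[
w(z)=\prod_{i=0}^rw_i(z_i),\qquad w_i(z_i)=\omega_i(z_i/B)\,\mathbf 1_{z_i\equiv\zeta_i\ (\mathrm{mod}\ M)}.
\]

\begin{thm}\label{T.count}
There is a constant $c>0$ such that the sum of $w(z)$ over the integral solutions of \eqref{E.system} is $(c+o(1))B^{m-2k-4}$ as $B\to\infty$.
\end{thm}

Here $m-2k-4=2n-1-r$. The point $Q=x/t$ is a homogeneous rational function of $z$ of degree zero, regular where $z_0\neq0$. So the Addendum follows from Theorem \ref{T.count}, on taking $M$ sufficiently divisible and the support of $\omega$ sufficiently small.

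Write $e(\theta)=e^{2\pi i\theta}$ and $\TT=\R/\Z$. The sum in Theorem \ref{T.count} equals $\int_\TT N(\alpha)\,d\alpha$, where
\[
N(\alpha)=\sum_{Az^2=0}w(z)\,e(\alpha f(z)).
\]
In what follows, implied constants may depend on all the data fixed above and on the arbitrarily small $\eps>0$, but not on $B$ or $\alpha$. When $k=0$, the torus $\TT^k$ is a point.

\section{The quartic on the solutions of the quadrics}\label{S.minor}

Let $\langle\theta\rangle$ be the distance from $\theta$ to the nearest integer. We measure how badly $\alpha$ is approximated by rationals through
\[
H=H(\alpha)=\min_{q\ge1}\max\left(q,\,B^4\langle q\alpha\rangle\right).
\]
By Dirichlet's theorem, $1\le H\le B^2$. The aim of this section is the following estimate, in which the essential point is that the exponent $33/16$ exceeds $2$.

\begin{prop}\label{P.minor}
We have $N(\alpha)\ll B^{m-2k+\eps}H^{-33/16}$.
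\end{prop}

\subsection{Preliminary lemmas}

\begin{lem}\label{L.mean}
Let $g_j(\theta)=\sum_{1\le z\le B}c_j(z)e(\theta z^2)$ with $|c_j(z)|\le1$. If $C_1,\ldots,C_d\in\Z^d$ form a basis of $\Q^d$, then
\[
\int_{\TT^d}\prod_{j=1}^d|g_j(\beta\cdot C_j)|^4\,d\beta\ll B^{2d+\eps}.
\]
If $C_1,\ldots,C_{4d}\in\Z^d$ can be split into four bases, then $\int_{\TT^d}\prod_{j=1}^{4d}|g_j(\beta\cdot C_j)|\,d\beta\ll B^{2d+\eps}$.
\end{lem}

\begin{proof}
By the divisor bound, $z_1^2-z_2^2=z_3^2-z_4^2$ has $O(B^{2+\eps})$ solutions in $[1,B]$, so $\int_\TT|g_j|^4\ll B^{2+\eps}$. A non-singular integral matrix preserves the measure on $\TT^d$, which gives the first bound. The second follows by H\"older's inequality.
\end{proof}

\begin{lem}\label{L.weyl}
Fix $d\in\Q^*$ and $C\geq1$. Uniformly in $\gamma\in\R$,
\begin{align}
\sum_{|v|\le CB^2}\min\left(B^2,\langle d\alpha v\rangle^{-1}\right)&\ll B^{4+\eps}H^{-1},\label{E.linear}\\
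\sum_zw_i(z)\,e(d\alpha z^4+\gamma z^2)&\ll B^{1+\eps}H^{-1/16}.\label{E.weyl}
\end{align}
\end{lem}

\begin{proof}
Write $d=d_1/d_2$ with integers $d_1$ and $d_2>0$, and put $X=2d_2B^4/H$. There are coprime $a,q$ with $1\le q\le X$ and $|qd\alpha-a|\le1/X$. Then $B^4\langle qd_1\alpha\rangle\le H/2$, so $q|d_1|\ge H$ by the definition of $H$. Thus
\[
|d\alpha-a/q|\le q^{-2},\qquad H\ll q\ll B^4/H.
\]
By \cite[Lemma 2.2]{Vau}, the first sum is $\ll B^{4+\eps}(q^{-1}+B^{-2}+qB^{-4})$, whence \eqref{E.linear}.

For the second sum, substitute $z=\zeta_i+Mz'$, remove the smooth weight by partial summation, and choose $q$ as above with $dM^4$ in place of $d$. Weyl's inequality \cite[Lemma 2.4]{Vau} gives the bound $B^{1+\eps}(q^{-1}+B^{-1}+qB^{-4})^{1/8}$. Since $B\ge H^{1/2}$, we get \eqref{E.weyl}.
\end{proof}

Let $\rho$ be the largest rank of the pairing $F:V_I\times V_J\to\Q$, as $I,J$ range over the pairs of \emph{disjoint} subsets of $\{1,\ldots,r\}$.

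\begin{lem}\label{L.blocks}
For $0\le d\le\rho$ there are disjoint sets $I_0,J_0\subset\{1,\ldots,r\}$, each of cardinality $k+d$, such that $F$ is a perfect pairing between the $d$-dimensional spaces $V_{I_0}$ and $V_{J_0}$.
\end{lem}

\begin{proof}
For $d=0$ any disjoint sets of cardinality $k$ will do. Otherwise take $I,J$ realising the rank $\rho$, and fix $k$ elements in each. By Lemma \ref{L.position}, $V_I$ has a basis consisting of vectors each supported on the $k$ fixed elements and on one more, and similarly for $V_J$. In these bases, choose a non-zero $d\times d$ minor of the pairing.
\end{proof}

\subsection{The case $\rho\ge17$}
Take $I_0,J_0$ as in Lemma \ref{L.blocks} with $d=17$. Choose $I$ with $I_0\subset I\subset\{1,\ldots,r\}\setminus J_0$ and $|I|=2k+17$, and let $J=\{0,\ldots,r\}\setminus I$. By \eqref{E.range2}, the set $J\setminus(J_0\cup\{0\})$ contains three disjoint sets $J_1,J_2,J_3$ of cardinality $k$.

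Write $z=z_I+z_J$ according to the supports; all the variables run over $[1,B]$. We have
\[
|N(\alpha)|\le\sum_{z_J}\Bigl|\sum_{z_I:\,Az_I^2=-Az_J^2}\ \prod_{i\in I}w_i(z_i)\;e\bigl(\alpha F(z_I^2,z_I^2)+2\alpha F(z_I^2,z_J^2)\bigr)\Bigr|.
\]
Apply Cauchy's inequality in $z_J$ and expand the square. This produces pairs $z_I,z_I'$ for which $u=z_I^2-z_I'^2$ lies in $V_I$. For a given pair, we detect the condition $Az_J^2=-Az_I^2$ by an integral over $\TT^k$, and find that the sum over $z_J$ has absolute value at most
\[
G(u)=\int_{\TT^k}\prod_{j\in J}\bigl|g\bigl(2\alpha F(u,\mathbf e_j)+\beta\cdot A_j\bigr)\bigr|\,d\beta,\qquad g(\theta)=\sum_{1\le z\le B}e(\theta z^2).
\]
Here the $\mathbf e_j$ are the coordinate vectors. If $Z$ is the set of $i\in I$ with $u_i=0$, then $u$ arises from $O(B^{|Z|+\eps})$ pairs, by the divisor bound. Hence
\[
|N(\alpha)|^2\ll B^{|J|+\eps}\sum_{Z\subset I}B^{|Z|}\Sigma_Z,\qquad\Sigma_Z=\sum_{\substack{u\in V_{I\setminus Z}\cap\Z^m\\|u|_\infty\le B^2}}G(u).
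\]
We shall prove, for each $Z$ and with $h=|Z|$, that
\begin{equation}\label{E.goal}
B^h\Sigma_Z\ll B^{2|I|+|J|-4k+\eps}H^{-17/4}.
\end{equation}
This gives $N(\alpha)\ll B^{m-2k+\eps}H^{-17/8}$, which is more than we need.

Apply H\"older's inequality to the four blocks $J_0,\ldots,J_3$, use Lemma \ref{L.mean} for the last three, and bound the remaining $|J|-4k-17$ factors by $B$. We get
\begin{equation}\label{E.holder}
G(u)\ll B^{|J|-2k+\eps}\left(\frac{G_0(u)}{B^{2k+68}}\right)^{1/4},
\end{equation}
where, by orthogonality,
\[
G_0(u):=\int_{\TT^k}\prod_{j\in J_0}\bigl|g\bigl(2\alpha F(u,\mathbf e_j)+\beta\cdot A_j\bigr)\bigr|^4d\beta=\sum_{\substack{v\in V_{J_0}\cap\Z^m\\|v|_\infty\le2B^2}}\nu(v)\,e(2\alpha F(u,v)).
\]
The number $\nu(v)$ is a product of $k+17$ Fourier coefficients of $|g|^4$, so $\nu(v)\ll B^{2k+34+\eps}$. There are $O(B^{34})$ vectors $v$. Hence $G_0(u)\ll B^{2k+68+\eps}$ and $G(u)\ll B^{|J|-2k+\eps}$ for all $u$.

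Suppose first that $h\ge17$. The sum $\Sigma_Z$ has $O(B^{2\max(|I|-h-k,0)})$ terms, and since $h\le|I|=2k+17$ we have
\[
h+2\max(|I|-h-k,0)\le2|I|-2k-17.
\]
As $B^{-17}\le H^{-17/4}$, the last bound for $G(u)$ implies \eqref{E.goal}.

Suppose now that $h<17$. The space $V_{I\setminus Z}$ has codimension $h$ in $V_I$, so its pairing with $V_{J_0}$ has rank $\rho'\ge17-h$. By the theory of elementary divisors, there are bases of the lattices $V_{I\setminus Z}\cap\Z^m$ and $V_{J_0}\cap\Z^m$ in whose coordinates
\[
2F(u,v)=\sum_{l=1}^{\rho'}d_l\,u^{(l)}v^{(l)},\qquad d_l\in\Z\setminus\{0\}.
\]
Since $G\ge0$, we may enlarge the range of $u$ to a box $|u^{(l)}|\le CB^2$, which has $O(B^{2(|I|-h-k)})$ points. Summing geometric progressions and using \eqref{E.linear}, we see that the average of $G_0$ over this box is
\[
\ll B^{2k+34+\eps}\sum_v\prod_{l=1}^{\rho'}\frac{\min(B^2,\langle d_l\alpha v^{(l)}\rangle^{-1})}{B^2}\ll B^{2k+68+\eps}H^{-(17-h)}.
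\]
By \eqref{E.holder} and the concavity of the fourth root, the average of $G$ is $\ll B^{|J|-2k+\eps}H^{-(17-h)/4}$. Therefore
\[
B^h\Sigma_Z\ll B^{2|I|+|J|-4k+\eps}B^{-h}H^{-(17-h)/4},
\]
and \eqref{E.goal} follows because $B^{-h}\le H^{-h/4}$.

\subsection{The case $\rho\le16$}
Here we show that $F$ is diagonal on a large subspace. Take $I_0,J_0$ as in Lemma \ref{L.blocks} with $d=\rho$, and let $L=\{1,\ldots,r\}\setminus(I_0\cup J_0)$. By \eqref{E.range2},
\begin{equation}\label{E.L}
|L|\ge4(k+\rho)+33.
\end{equation}
Note that $k+\rho>0$. Indeed, if $k=0$, then $F$ is a non-zero form on $V_{\{1,\ldots,r\}}=\Q^r$ whose kernel contains $(1,\ldots,1)$, so it is not diagonal and $\rho>0$. By Lemma \ref{L.position}, $F$ is therefore positive definite on $V_L$.

For $i\in L$ choose vectors $b_i\in V_{I_0\cup\{i\}}$ and $b_i'\in V_{J_0\cup\{i\}}$ whose $i$-th coordinate is $1$. After adding a vector of $V_{I_0}$ to $b_i$, we may suppose that $b_i$ is orthogonal to $V_{J_0}$. For $i\ne j$ in $L$ we then have $F(b_i,b_j')=0$, since otherwise the disjoint sets $I_0\cup\{i\}$ and $J_0\cup\{j\}$ would give a pairing of rank $\rho+1$. Put $d_i=F(b_i,b_i')$.

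For $y\in V_L$ we have $y-\sum y_ib_i\in V_{I_0}$ and $y-\sum y_ib_i'\in V_{J_0}$. So the space
\[
W=\Bigl\{y\in V_L:\ y=\sum_{i\in L}y_ib_i\Bigr\}
\]
has codimension at most $k+\rho$ in $\Q^L$, and
\begin{equation}\label{E.diagonal}
F(y,y)=F\Bigl(\sum y_ib_i,\sum y_jb_j'\Bigr)=\sum_{i\in L}d_iy_i^2\qquad(y\in W).
\end{equation}

\smallskip

{\bf Choice of the variables}. To use Lemma \ref{L.mean} with the equations of $W$ we need four disjoint bases. Matroids were used for a similar purpose in \cite{LPW}. We rely on the matroid union theorem \cite[Corollary 42.1a]{Sch}, in the following form. \emph{For a family of vectors indexed by a finite set $E$, the subsets of $E$ which are unions of four independent sets are the independent sets of a matroid, whose rank is $\min_{S\subset E}(|E\setminus S|+4\rk S)$.}

We consider the images of the $\mathbf e_i$, $i\in L$, in $\Q^L/W$. Choose $E\subset L$ so as to maximise $|E|-4\rk E$, and put $k'=\rk E$. Comparing with $L$ and using \eqref{E.L}, we get $|E|-4k'\ge33$. In particular $E$ is dependent, so $V_E\ne0$ and $\dim V_E=|E|-k$. By the choice of $E$, the minimum in the union theorem is $4k'$.

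The set $\{i\in E:d_i=0\}$ is independent. Indeed, a relation would be a vector $y\in W$ with $F(y,y)=0$, by \eqref{E.diagonal}, and $F$ is definite on $W$. This set is therefore contained in a basis $E_1$ of the union matroid. Thus $E_1$ is a disjoint union of four independent sets of cardinality $k'$, while $E\setminus E_1$ has at least $33$ elements, all with $d_i\ne0$.

Let $W_E=W\cap\Q^E$, and write $W_E=\ker C$ for an integral matrix $C$ with $k'$ rows and with columns $C_i$, $i\in E$. The columns indexed by $E_1$ split into four bases of $\Q^{k'}$.

\smallskip

{\bf The estimate}. In the sum $N(\alpha)$, fix the variables outside $E$, in $O(B^{m-|E|})$ ways. The condition $Az^2=0$, if it can be satisfied, says that $z_E^2$ lies in a certain coset of $V_E$. We divide this coset into cosets of $W_E$, according to the value of $Cz_E^2$. These values are integral vectors of size $O(B^2)$ in an affine space of dimension $\dim V_E-\dim W_E=k'-k$. So there are $O(B^{2(k'-k)})$ of them.

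On each coset of $W_E$, formula \eqref{E.diagonal} shows that $f(z)=\sum_{i\in E}(d_iz_i^4+\gamma_iz_i^2)+\gamma$, for constants $\gamma_i,\gamma$ depending on the coset and on the fixed variables. The contribution of the coset is thus at most
\[
\int_{\TT^{k'}}\prod_{i\in E}\Bigl|\sum_zw_i(z)\,e\bigl(\alpha d_iz^4+(\alpha\gamma_i+\beta\cdot C_i)z^2\bigr)\Bigr|\,d\beta\ll B^{2k'+\eps}B^{|E|-4k'}H^{-33/16},
\]
where we used Lemma \ref{L.mean} on $E_1$ and \eqref{E.weyl} on $E\setminus E_1$. Multiplying by $B^{m-|E|}B^{2(k'-k)}$ gives $B^{m-2k+\eps}H^{-33/16}$. This completes the proof of Proposition \ref{P.minor}.\qed

\section{Counting the solutions}\label{S.count}

It remains to evaluate $N(\alpha)$ near rationals of small denominator. This follows classical lines.

\subsection{The local factors}
As $\pi$ is a submersion on the support of $\omega$, the image under $\pi$ of the measure $\omega(z)\,dz$ has a smooth, compactly supported density $\phi\ge0$ on $\R\times\R^k$, with $\phi(0,0)>0$. Hence
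\[
\mathfrak I(\gamma,\gamma')=\int\omega(z)\,e(\gamma f(z)+\gamma'\cdot Az^2)\,dz
\]
is a rapidly decreasing function on $\R\times\R^k$. By Fourier inversion, the function $\mathfrak J(\gamma)=\int_{\R^k}\mathfrak I(\gamma,\gamma')\,d\gamma'$ equals $\int\phi(t,0)e(\gamma t)\,dt$. In particular
\begin{equation}\label{E.integral}
\mathfrak J(0)>0,\qquad\int_\R\mathfrak J(\gamma)\,d\gamma=\phi(0,0)>0.
\end{equation}

For $\alpha\in\Q/\Z$ of order $q$ and $\beta\in(\Q/\Z)^k$ of order $s$, let $S(\alpha,\beta)$ be the mean value over $\Z^m$ of the periodic function $\mathbf 1_{z\equiv\zeta\ (\mathrm{mod}\ M)}\,e(\alpha f(z)+\beta\cdot Az^2)$. We claim that
\begin{equation}\label{E.gauss}
S(\alpha,\beta)\ll q^ms^{-k-2}.
\end{equation}
We may suppose $k\geq1$. Expand $\mathbf 1_{z\equiv\zeta}\,e(\alpha f(z))$ in additive characters modulo $qM$. The bound for quadratic Gauss sums gives $S(\alpha,\beta)\ll q^m\prod_{j=1}^rs_j^{-1/2}$, where $s_j$ is the order of $\beta\cdot A_j$. Let $D_0\neq0$ be the product of the $k\times k$ minors of $(A_1,\ldots,A_r)$. Then $s$ divides $D_0$ times the least common multiple of any $k$ of the $s_j$. So, for each prime $p$, at most $k-1$ indices satisfy $v_p(s_j)<v_p(s/D_0)$. It follows that $\prod s_j\gg s^{r-k+1}\ge s^{2k+4}$, proving \eqref{E.gauss}.

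Consequently the series $\fs(\alpha)=\sum_{\beta\in(\Q/\Z)^k}S(\alpha,\beta)$ converges absolutely.

\begin{lem}\label{L.major}
There is $\eta>0$ such that, for coprime integers $a$ and $q\geq1$, for $\gamma\in\R$, and with $D=q(1+|\gamma|)$,
\[
N\Bigl(\frac aq+\frac\gamma{B^4}\Bigr)=B^{m-2k}\left(\fs(a/q)\,\mathfrak J(\gamma)+O(D^{m+1}B^{-\eta})\right).
\]
\end{lem}

\begin{proof}
Let $\alpha=a/q+\gamma B^{-4}$. We have $N(\alpha)=\int_{\TT^k}\Theta(\beta)\,d\beta$, where
\[
\Theta(\beta)=\sum_zw(z)\,e(\alpha f(z)+\beta\cdot Az^2).
\]
Put $\Delta=1/(4k+6)$ and $\eta=\Delta/(3k+3)$. Let $\mathfrak M\subset\TT^k$ be the set of points $\beta_0+\gamma'B^{-2}$, where $\beta_0$ has order $s\le B^\Delta$ and $|\gamma'|_\infty\le B^\Delta$. For large $B$ this is a disjoint union of boxes, of total measure $O(B^{(2k+1)\Delta-2k})$.

Let $\beta\notin\mathfrak M$ (so $k\ge1$). For $j=1,\ldots,k$ take coprime $a_j,q_j$ with $1\le q_j\le B^{2-3\eta}$ and $|q_j\beta\cdot A_j-a_j|\le B^{3\eta-2}$. If all the $q_j$ were at most $B^{3\eta}$, then $\beta$ would be within $O(B^{3\eta-2})$ of a point of order $O(B^{3k\eta})$, and so in $\mathfrak M$ for large $B$. Hence some $q_j$ exceeds $B^{3\eta}$. For this $j$, Weyl's inequality gives
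\[
\sum_{1\le z\le B}e(\beta\cdot A_j\,z^2+\lambda z)\ll B^{1-3\eta/2+\eps}
\]
uniformly in $\lambda$.

Now $w(z)e(\alpha f(z))$ is the product of a bounded function of period $qM$ and the value at $z/B$ of the smooth function $\omega\,e(\gamma f)$, whose Fourier transform has $L^1$-norm $O((1+|\gamma|)^{m+1})$. It is therefore a superposition of characters $e(\lambda\cdot z)$ with total mass $O(D^{m+1})$. For each character, the sum over $z\in[1,B]^m$ splits into $m$ factors. We use the last estimate for the product of the factors with indices $1,\ldots,k$, Lemma \ref{L.mean} for the indices $k+1,\ldots,5k$, and the trivial bound for the others. Thus the complement of $\mathfrak M$ contributes $O(D^{m+1}B^{m-2k-\eta})$.

On $\mathfrak M$, we split the sum into residue classes modulo $sqM$ and compare each part with an integral. This gives
\[
\Theta(\beta_0+\gamma'B^{-2})=B^m\left(S(a/q,\beta_0)\,\mathfrak I(\gamma,\gamma')+O(DB^{2\Delta-1})\right).
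\]
The error integrates to $O(DB^{m-2k-1/2})$. By \eqref{E.gauss} and the rapid decrease of $\mathfrak I$, extending the sum to all $\beta_0$ and the integral to all $\gamma'$ costs $O(q^mB^{m-2k-\Delta})$.
\end{proof}

\subsection{The singular series}

\begin{lem}\label{L.series}
The series $\mathfrak S=\sum_{\alpha\in\Q/\Z}\fs(\alpha)$ converges absolutely, and $\mathfrak S>0$.
\end{lem}

\begin{proof}
We deduce convergence from the estimate for the incomplete sum, as Birch does in \cite{Birch}. If $a,q$ are coprime and $B^2\ge q$, then $H(a/q)=q$. Take $\gamma=0$ and $B=q^{(m+4)/\eta}$ in Lemma \ref{L.major}, and compare with Proposition \ref{P.minor}. Since $\mathfrak J(0)>0$, we obtain $\fs(a/q)\ll q^{-33/16+\eps}$. So the series converges absolutely.

Decompose $\alpha$ and $\beta$ into their $p$-primary parts. By the Chinese remainder theorem, $S(\alpha,\beta)=\prod_pS_p(\alpha_p,\beta_p)$, where $S_p$ is the integral of $e(\alpha_pf(z)+\beta_p\cdot Az^2)$ over $\zeta+M\Z_p^m$. By \eqref{E.gauss}, it follows that
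\[
\fs(\alpha)=\prod_p\fs_p(\alpha_p),\qquad\fs_p(\alpha_p)=\sum_{\beta_p}S_p(\alpha_p,\beta_p),
\]
with $\fs_p(0)=1+O(p^{-2})$. By orthogonality, for $j\ge0$,
\[
\sum_{p^j\alpha_p=0}\fs_p(\alpha_p)=\lim_{l\to\infty}p^{j+kl}\,\mathrm{vol}\left\{z\in\zeta+M\Z_p^m:\ p^j\mid f(z),\ p^l\mid Az^2\right\}.
\]
The map $\pi$ is a submersion at its zero $z^{(p)}\in\zeta+M\Z_p^m$. By the $p$-adic implicit function theorem, the volume is at least $c_pp^{-j-kl}$, with $c_p>0$ independent of $j$ and $l$. Hence $\fs_p(0)>0$ and $\sum_{\alpha_p}\fs_p(\alpha_p)>0$ for every $p$.

In particular $\fs(0)>0$, and $\fs(\alpha)/\fs(0)=\prod_p\fs_p(\alpha_p)/\fs_p(0)$. By the absolute convergence already proved, $\mathfrak S/\fs(0)$ is an absolutely convergent Euler product. All its factors are positive, so it is positive.
\end{proof}

{\bf End of the proof of Theorem \ref{T.count}}. Choose $\delta>0$ with $(2m+5)\delta<\eta$. Let $\mathfrak N\subset\TT$ be the union of the arcs $\alpha=a/q+\gamma B^{-4}$, where $a,q$ are coprime, $1\le q\le B^\delta$ and $|\gamma|\le B^\delta$. For large $B$ these arcs are disjoint, and their total length is $O(B^{3\delta-4})$. On them $D\ll B^{2\delta}$. Lemmas \ref{L.major} and \ref{L.series}, together with \eqref{E.integral}, give
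\[
\int_{\mathfrak N}N(\alpha)\,d\alpha=\left(\mathfrak S\,\phi(0,0)+o(1)\right)B^{m-2k-4}.
\]
Outside $\mathfrak N$ we have $H(\alpha)>B^\delta$. The set where $H(\alpha)\le R$ has measure $O(R^2B^{-4})$. Dividing the values of $H$ into dyadic ranges and using Proposition \ref{P.minor}, we find
\[
\int_{\TT\setminus\mathfrak N}|N(\alpha)|\,d\alpha\ll B^{m-2k-4-\delta/16+\eps}.
\]
This proves Theorem \ref{T.count} with $c=\mathfrak S\,\phi(0,0)>0$, and with it Theorem \ref{T.many} and its Addendum.\qed

\begin{rem}
The coefficient $6$ in \eqref{E.range2} is $2+4$. In both cases of Section \ref{S.minor} we set aside about $2k$ variables, and then spend $4k$ more on the mean value estimate. The range $r\le2n-1$ corresponds to $r\ge2k+3$. This lies far below the $4k$ variables that square-root cancellation requires for the diagonal quadrics alone, so reaching it seems to call for a different method.
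\end{rem}

\end{document}
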